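# The minimax rate for a mean pattern on a compact Lie group when the law of the deformations is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean pattern on a compact connected Lie group is observed $n$ times. Each copy is translated by a random group element and corrupted by Gaussian white noise. We find the minimax rate when nothing is known about the law of the translations and the pattern is only assumed to lie in a Sobolev ball of order $s>0$. For the squared distance between orbits, the minimax risk is
$$(\log n)^{-2\alpha+o(1)},\qquad \alpha=\frac1{1-(1-1/s)_+^{\,r}},$$
where $r$ is the rank of the group. The dimension of the group does not enter the exponent. On a torus the exact order is $(\log\log n/\log n)^{2\alpha}$. The proof determines how many invariant moments are needed to recover an arbitrary smooth pattern to a given accuracy.

## 1 Introduction

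Grenander's pattern theory [Gre93] describes a family of curves or images as deformed copies of one template. Let $G$ be a compact connected Lie group of dimension $d$ and rank $r\ge1$. It acts on the space $L^2(G)$ of complex functions by $(gf)(x)=f(g^{-1}x)$. We observe
$$dY_i(x)=(\tau_if)(x)\,dx+\varepsilon\,dW_i(x),\qquad i=1,\dots,n.\tag{1.1}$$
The $W_i$ are independent white noises with independent standard real and imaginary parts, and $\varepsilon>0$ is fixed and known. The deformations $\tau_i\in G$ are i.i.d. with law $\mathsf h$, independent of the noise.

Bigot, Christophe and Gadat [BCG11], following [BG10] on the circle, treat (1.1) as a deconvolution problem. Suppose that $\mathsf h$ is known, that its Fourier coefficients are invertible and decay with order $\nu$, and that $s>2\nu+d$. They obtain the rate $n^{-2s/(2s+2\nu+d)}$ over Sobolev balls of order $s$.

In applications $\mathsf h$ is rarely known, and only the orbit of $f$ is then identifiable. Bontemps and Gadat [BoG13] study this situation on the circle. They obtain logarithmic upper and lower bounds for the $L^2$ loss which do not match. They leave the distance between orbits as an open problem, and expect a polynomial rate for it.

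The same model is now studied under the names multi-reference alignment and orbit recovery. Bandeira, Niles-Weed and Rigollet [BNR19] find the optimal dependence on the noise level for band-limited signals whose nonzero Fourier coefficients are bounded below. They leave open both the removal of this assumption and the dependence on the band limit. Generic signals are treated in [PWB+19], general compact groups in fixed dimension in [BBK+23], and growing band limits with all Fourier magnitudes bounded below in [DFZ24]. Compactly supported functions on $\mathbb R^d$ are considered in [ALSS25]. Each of these works restricts the pattern by more than its smoothness.

We determine the exponent of the minimax rate over the whole Sobolev ball, for every $G$ and every $s>0$. In particular, the polynomial rate expected in [BoG13] cannot hold uniformly over the ball. The main difficulty is the upper bound for noncommutative groups. Degree bounds from invariant theory [Der01] concern exact invariants and involve the dimension of the group. Here the invariants are known only approximately, and the pattern may be very close to a more symmetric one.

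Several ingredients are borrowed. The comparison of Gaussian mixtures through moments is as in [BNR19, WY20]. Our test functions extend the two-frequency examples of [BNR19], and chains of weights were used for lower bounds on degrees in [DM20]. We also use Macaulay's theorem for sumsets [EM22], the Solovay–Kitaev theorem [DN06], and commutator arguments in the spirit of Jordan and Zassenhaus.

Section 2 defines the risk and the estimator, and Section 3 states the bounds. The proofs are in Appendix A. Appendix B states the classical results that they use.

## 2 Mean pattern estimation via invariant moments

### 2.1 Sobolev balls and the orbit risk

Fix a bi-invariant metric on $G$, and write $|g|$ for the distance from $g$ to the identity. The *frequency* $|\pi|$ of an irreducible representation is the norm of its highest weight. The corresponding Laplace eigenvalue satisfies $|\pi|^2\le\lambda_\pi\le C|\pi|^2$. Let $f_\pi$ be the $\pi$-isotypic component of $f$, and set
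$$H_s(G,A)=\Big\{f:\ \sum_\pi(1+\lambda_\pi^s)\|f_\pi\|^2\le A^2\Big\}.$$

**Definition 2.1.** The orbit distance and the minimax risk are
$$\rho(f,f')=\min_{g\in G}\|gf-f'\|,\qquad \mathcal R_n(A,s)=\inf_{\hat f}\ \sup_{f\in H_s(G,A)}\ \sup_{\mathsf h}\ \mathbb E\,\rho(\hat f,f)^2 ,$$
where $\mathsf h$ ranges over all probability measures on $G$.

Throughout the paper,
$$\beta=(1-1/s)_+,\qquad \alpha=\frac1{1-\beta^r},\qquad\text{so that}\quad 1\le\alpha\le\max(1,s).$$

### 2.2 Construction of the estimator

Let $V_K\subset L^2(G)$ be the sum of the isotypic components with $|\pi|\le K$. We regard it as a real Euclidean space. For a function $f$ and an integer $m$, define
$$\mathsf M_j(f)=\int_G(gf)^{\otimes j}\,dg,\qquad \Delta_m(f,f')^2=\sum_{j=1}^m\|\mathsf M_j(f)-\mathsf M_j(f')\|^2 .$$
Take $m=\lfloor c_0\log n/\log\log n\rfloor$, with $c_0>0$ small, and $K=m^{\alpha/s}$. Let $y_i$ be the projection of $Y_i$ on $V_K$. Define the symmetric Hermite tensors by
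$$e^{\langle u,y\rangle-\varepsilon^2\|u\|^2/2}=\sum_j\frac1{j!}\langle \mathrm{He}_j(y),u^{\otimes j}\rangle .$$
The estimator is
$$\hat f_n\in\operatorname*{argmin}_{u\in H_s(G,A)\cap V_K}\ \sum_{j=1}^m\big\|\hat{\mathsf M}_j-\mathsf M_j(u)\big\|^2,\qquad \hat{\mathsf M}_j=\frac1n\sum_{i=1}^n\int_G\mathrm{He}_j(gy_i)\,dg .\tag{2.1}$$

## 3 Upper and lower bounds

The positive constants $c,C$ depend only on $G,s,A,\varepsilon$.

**Theorem 3.1.** *Let $s>0$ and let $c_0$ be small enough. For every $\eta>0$ and all large $n$,*
$$\sup_{f\in H_s(G,A)}\sup_{\mathsf h}\ \mathbb E\,\rho(\hat f_n,f)^2\le(\log n)^{-2\alpha+\eta}.$$
*If $G$ is a torus, the bound can be replaced by $C(\log\log n/\log n)^{2\alpha}$.*

The proof also covers arbitrary deterministic deformations. The next theorem shows that the exponent cannot be improved.

**Theorem 3.2.** *Let $s>0$. For all large $n$,*
$$\mathcal R_n(A,s)\ge c\,(\log\log n/\log n)^{2\alpha}.$$
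*This holds even if $\mathsf h$ is known to be the Haar measure.*

Thus $\mathcal R_n(A,s)=(\log n)^{-2\alpha+o(1)}$ for every compact connected Lie group. For the circle, $SU(2)$ and $SO(3)$ the exponent is $\alpha=\max(1,s)$. In rank two it is $s^2/(2s-1)$ for $s\ge1$. For $s\le1$ it equals $1$ on every group.

Both theorems follow from a deterministic statement. It says that $\delta^{-1/\alpha+o(1)}$ moments are necessary and sufficient to determine every smooth pattern within $\delta$.

**Theorem 3.3.** *Let $K=m^{\alpha/s}$.*

*(i) There is a constant $B$ such that, for every $\eta>0$ and all large $m$, any $f,f'\in H_s(G,A)\cap V_K$ with $\Delta_m(f,f')\le m^{-Bm}$ satisfy $\rho(f,f')\le m^{-\alpha+\eta}$. If $G$ is a torus, they satisfy $\rho(f,f')\le Cm^{-\alpha}$.*

*(ii) For every $m$ there are $f,f'\in H_s(G,A)$ with $\Delta_m(f,f')=0$ and $\rho(f,f')\ge cm^{-\alpha}$.*

On a torus, the exponent comes from an inequality for integer relations between frequencies. For a general group, we extract a closed subgroup $H$ of approximate symmetries of $f$ and show that its semisimple part essentially fixes $f$. A torus of some dimension $q$ remains. If $q<r$, passing from $G$ to $H$ costs as much as one more torus dimension. If $q=r$, this passage costs nothing. In both cases the problem is no harder than on a torus of dimension $r$.

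For noncommutative $G$, the $o(1)$ in the exponent is not made explicit. The bounds concern the worst case and do not exclude faster rates at individual patterns. We make no claim on the cost of computing (2.1).

## A Technical Appendix

Dividing the data by $A$, we assume that $A=1$.

### A.1 Proof of Theorem 3.1

Let $f_K$ be the projection of $f$ on $V_K$, so that $\|f-f_K\|\le K^{-s}=m^{-\alpha}$. Given the $\tau_i$, the $y_i$ are independent Gaussian vectors with means $\tau_if_K$. By (B1) and (B2), each summand of $\hat{\mathsf M}_j$ has mean $\mathsf M_j(f_K)$ and second moment at most $m^{Cm}$. Since $f_K$ is a candidate in (2.1),
$$\mathbb E\,\Delta_m(\hat f_n,f_K)^2\le m^{C'm}/n .$$
For large $n$ we have $m^m\le n^{c_0}$. If $c_0$ is small, Markov's inequality therefore gives $\Delta_m(\hat f_n,f_K)\le m^{-Bm}$ with probability at least $1-n^{-1/2}$. On this event we apply Theorem 3.3(i), and elsewhere we use $\rho\le2$. ∎

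### A.2 Proof of Theorem 3.3(i) for a torus

For a polynomial map $P$ on $V_K$, let $\|P\|$ be its supremum norm on the unit ball. If $\deg P\le m$, its homogeneous parts and their polarizations have norm at most $C^m\|P\|$. Its coefficient tensors therefore have Euclidean norm at most $m^{Cm}\|P\|$. Hence, on any group and for any prescribed $B'\ge1$, a large choice of $B$ ensures that scalar polynomials satisfy
$$\Big|\int_GP(gf)\,dg-\int_GP(gf')\,dg\Big|\le m^{-B'm}\|P\|\qquad(\deg P\le m).\tag{A.1}$$

#### A.2.1 Relations between weights

Consider finitely many vectors $k_j\in\mathbb Z^q$, numbers $\ell_j\ge\max(1,|k_j|)$, and costs $c_j$ of one of two types:

- **(a)** $c_j=1$ and $q\le r$;
- **(b)** $c_j=\ell_j$, $q\le r-1$ and $s>1$.

For an integer vector $z$, put $\operatorname{cost}(z)=\sum c_j|z_j|$. We call $z$ a *relation* if $\sum z_jk_j=0$. A *circuit* is a nonzero relation with minimal support and coprime entries.

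**Lemma A.1.** *Every circuit satisfies $\operatorname{cost}(z)\le CR^{1/\alpha}$, where $R=\sum|z_j|\ell_j^s$.*

*Proof.* For $s\le1$ this is the inequality $|z|_1\le R$. Let $s>1$. Number the support $0,\dots,p$, with $p\le q$ and $\ell_0\le\dots\le\ell_p$. Put $Z=\max|z_j|$, $P_0=1$ and $P_i=\ell_1\cdots\ell_i$. A nonzero vector of $p\times p$ minors of the $k_j$ is an integer multiple of $z$, so Hadamard's inequality gives $Z\le P_p$.

For $1\le i\le p$, the vectors $k_0,\dots,k_{i-1}$ are independent, and
$$\Big|\sum_{j<i}z_jk_j\Big|\le\sum_{j\ge i}|z_j|\ell_j\le R\ell_i^{1-s}.$$
Cramer's rule gives $|z_j|\le R\ell_i^{1-s}P_{i-1}$ for $j<i$. The same bound is obvious for $j\ge i$.

With $x_i=RP_i/Z$, this reads $\ell_i^{s-1}\le x_{i-1}$. Hence $x_i=x_{i-1}\ell_i\le x_{i-1}^{1/\beta}$, and $R\le x_p\le(R/Z)^{\beta^{-p}}$. Therefore $|z|_1\le CR^{1-\beta^q}$, which settles (a). In case (b), Hölder's inequality gives
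$$\operatorname{cost}(z)\le|z|_1^\beta R^{1-\beta}\le CR^{1-\beta^{q+1}}.\qquad∎$$

#### A.2.2 Correction of the phases

**Lemma A.2.** *Fix $B_0$. Let $p$ be a large integer, suppose that $c_j\le L\le p^{B_0}$ and $\ell_j\le p^{B_0}$, and put $M=pL$. Let $\omega_j$ be complex numbers of modulus one such that $|\omega^z-1|\le M^{-\alpha}$ for every relation of cost at most $4M$. Then some $t\in\mathbb T^q$ satisfies*
$$|t^{k_j}-\omega_j|\le C\ell_j^sM^{-\alpha}\quad\text{for all }j,$$
*where $C$ may depend on $B_0$.*

*Proof.* Let $\Sigma=\{\sum z_jk_j:\operatorname{cost}(z)\le L\}$, and let $\Sigma_i$ be its $i$-fold sumset. For $p\le i\le2p$ we have $|\Sigma_i|\le i^{C}$. Writing $|\Sigma_i|=\binom xi$, this forces $x\le i+C'$. By (B3),
$$|\Sigma_{i+1}|\le(1+C/p)|\Sigma_i|,\qquad\text{and hence}\qquad|\Sigma_{2p}|\le C|\Sigma_p|.$$

Represent each $k\in\Sigma_p$ by a vector $z(k)$ of cost at most $M$, and set
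$$F(t)=\sum_{k\in\Sigma_p}\overline{\omega^{z(k)}}\,t^k .$$
Then $\int|F|^2=|\Sigma_p|$. Each solution of $k+k'=k''+k'''$ contributes a term of real part at least $1/2$ to $\int|F|^4$. By Cauchy–Schwarz, there are at least $|\Sigma_p|^4/|\Sigma_{2p}|$ solutions. So $|F(t)|\ge c|\Sigma_p|$ at some point $t$.

If $\operatorname{cost}(z)\le L$ and $k=\sum z_jk_j$, shifting the summation index gives
$$|\overline{\omega^z}t^k-1|\,|F(t)|\le2\big(|\Sigma_{p+1}|-|\Sigma_p|\big)+M^{-\alpha}|\Sigma_p|\le C|\Sigma_p|/p .$$
Apply this to the first $\lfloor L/c_j\rfloor$ multiples of the $j$-th basis vector. It follows that $\epsilon_j=\arg(\omega_jt^{-k_j})$ satisfies $|\epsilon_j|\le C_1c_j/M$, with $C_1\ge1$.

By linear programming duality,
$$\min_{\xi\in\mathbb R^q}\max_j\frac{|\epsilon_j-k_j\cdot\xi|}{\ell_j^s}=\max_{z\text{ circuit}}\frac{|z\cdot\epsilon|}{\sum|z_j|\ell_j^s},$$
because the vertices of the dual polytope are proportional to circuits. There are two cases.

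- If $C_1\operatorname{cost}(z)\le M$, then $|z\cdot\epsilon|\le1$ and $e^{iz\cdot\epsilon}=\omega^z$. Hence $|z\cdot\epsilon|\le2M^{-\alpha}$.
- Otherwise $|z\cdot\epsilon|\le(C_1\operatorname{cost}(z)/M)^\alpha\le CM^{-\alpha}\sum|z_j|\ell_j^s$, by Lemma A.1.

The minimum is thus at most $CM^{-\alpha}$, and $te^{i\xi}$ is the required point. ∎

#### A.2.3 Conclusion for a torus

Let $\theta_k,\theta_k'$ be the Fourier coefficients of $f,f'$, indexed so that $t$ acts by $t^k$. Keep the indices with $|\theta_k|\ge m^{-C_2}$. For large $C_2$, the others have total norm at most $m^{-\alpha}$. By (A.1), $|\theta_k|^2$ and $|\theta'_k|^2$ differ by at most $m^{-B'm}$.

Let $\omega_k$ be the phase of $\theta_k'/\theta_k$. For a relation with $|z|_1\le m$, the monomial $\theta^z$, with negative powers read as conjugates, is invariant. Its modulus at $f$ is at least $m^{-C_2m}$. Hence $|\omega^z-1|\le4m^{(C_2-B')m}$.

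Take $B'=C_2+1$, and apply Lemma A.2 with $L=1$, $p=\lfloor m/4\rfloor$ and $\ell_k=\max(1,|k|)$. Since $\sum\ell_k^{2s}|\theta_k|^2\le C$, we obtain $\|tf-f'\|\le Cm^{-\alpha}$. ∎

### A.3 Proof of Theorem 3.3(i) for a general group

Suppose that the assertion fails. Then, for some $\eta\in(0,1)$ and infinitely many $m$, there is a pair $f,f'$ satisfying (A.1) and $\rho(f,f')>m^{-\alpha+\eta}$. Either function may be replaced by a translate.

Fix a nonprincipal ultrafilter on these values of $m$. Every object below is a sequence indexed by $m$, unless it is called *fixed*. Limits are taken along the ultrafilter, and inequalities are required on a set belonging to it. Constants may depend on the sequences considered, but not on $m$. We use the following notation.

- $x\preceq y$, or $x=\tilde O(y)$, means that $\|x\|\le m^\delta y$ for every fixed $\delta>0$.
- $x$ is *moderate* if $x\preceq m^C$ for some $C$, and *negligible* if $x\preceq m^{-C}$ for all $C$.
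- $x\approx y$ means that $x-y$ is negligible.

A scalar which is not negligible has a moderate inverse. An estimate valid for every sequence of parameters holds uniformly, as one sees by taking the worst sequence. We also use the diagonal argument: if approximations of every fixed quality exist, the quality can be made to tend slowly to infinity with $m$.

#### A.3.1 Polynomials evaluated at $f'$

Put $\operatorname{cx}P=\deg P+\log^+\|P\|$.

**Lemma A.3.** *Let $P$ be a polynomial map into a Euclidean space, with $\operatorname{cx}P\le m^a$ for a fixed $a<1$. Then $\|P(f')\|\le2\sup_g\|P(gf)\|$, up to a negligible term.*

*Proof.* Let $Q=\|P(\cdot)\|^{2j}$ with $j=\lceil\log m\rceil^2$. The function $g\mapsto Q(gf')$ is nonnegative and belongs to $V_{mK}$. By (B1) and (A.1),
$$Q(f')\le m^C\int Q(gf')\,dg\le m^C\Big(\sup_gQ(gf)+e^{-m}\Big).$$
Take $2j$-th roots. ∎

This settles the case $s\le1$. Write $\rho=\rho(f,f')$, and let $T_D$ be the Chebyshev polynomial of degree $D=\lfloor m^{1-\eta/2}\rfloor$. The polynomial $T_D\big(1+(\rho^2-\|x-f'\|^2)/2\big)$ is bounded by $1$ on the orbit of $f$. So $T_D(1+\rho^2/2)\le3$, whence $\rho\le C/D$, a contradiction.

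From now on $s>1$. Put $L_0=m^{1-\eta/(2\alpha)}$, and project $f,f'$ on $V=V_{L_0^{\alpha/s}}$. This preserves (A.1) and moves each function by at most $L_0^{-\alpha}$. It remains to prove that
$$\rho(f,f')\preceq L_0^{-\alpha}.\tag{A.2}$$
The frequency of $V$ is at most $L_0$. Fix $\gamma>0$ with $(4d+5)\gamma<\eta/(2\alpha)$.

A map $F$ from $G$ to a Euclidean space has *complexity* $L$ if some polynomial $P$ on $V$ satisfies $\operatorname{cx}P\preceq L$ and $F(g)\approx P(gf)$ uniformly in $g$. We always have $L\le m^a$ with $a<1$, and we put $F^\sharp=P(f')$. By Lemma A.3, $F^\sharp$ is well defined up to a negligible term. It is bounded, moderate or negligible whenever $F$ is. Two rules will be used.

**(R1)** Sums of moderately many terms, averages, and moderate linear maps preserve complexity. Complexities add under products of boundedly many moderate factors. They also add under products of at most $m$ scalar factors with $|F|\le1$ and $|F^\sharp|\approx1$. The operation $\sharp$ commutes with all of these, up to negligible terms.

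**(R2)** Let $F$ be bounded, of complexity $L$, with values in a fixed space. Let $\psi$ be smooth, with derivatives of order $j$ bounded by $C_jm^C\Lambda^j$ on each fixed ball, where $\Lambda\ge1$. Then $\psi\circ F$ has complexity $\Lambda L$, and $(\psi\circ F)^\sharp\approx\psi(F^\sharp)$.

Rule (R1) follows by performing the same operations on the polynomials. For (R2), use (B4) to approximate $\psi$, within any fixed power of $1/m$, by a polynomial of degree $\Lambda m^\delta$. Compose with $P$ and use the diagonal argument.

#### A.3.2 The group of approximate symmetries

A *covariant of level $a$* is a moderate vector $X$, in an orthogonal $G$-module of moderate frequency, such that $g\mapsto gX$ has complexity $m^a$. We write $X^\sharp$ for the $\sharp$-value of this map. For example, $f$ has level $0$. By (R1), equivariant polynomial operations of bounded degree with moderate coefficients preserve the level.

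Replacing $f'$ by $yf'$ replaces $X^\sharp$ by $yX^\sharp$, up to a negligible term. Indeed, $P(\cdot)$ and $y^{-1}P(y\,\cdot)$ approximate the same map.

Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For a bounded covariant $X$, put
$$N_X(g)=\|gX-X\|,\qquad\mathcal B_X=\{g:N_X(g)\preceq m^{-\gamma}\},\qquad\kappa_X=\chi(m^{2\gamma}N_X^2).$$
The function $N_X$ is symmetric and subadditive, so $\mathcal B_X$ is a group. The limits of its elements form a subgroup $H_X$ of $G$, which is closed by the diagonal argument.

If $X$ has level $a$, then $\kappa_X$ has complexity $m^{a+2\gamma}$ by (R2). Its integral is not negligible, because $N_X$ has a moderate Lipschitz constant. For a bounded vector $e$ in a fixed module,
$$\bar e=\int\kappa_X(x)\,xe\,dx\Big/\!\int\kappa_X\quad\text{is a covariant of level }a+2\gamma .\tag{A.3}$$
Indeed $g\bar e\int\kappa_X=\int\kappa_X(x^{-1}g)\,xe\,dx$, and left translation preserves complexity.

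**Lemma A.4.** *After translating $f$, there are a fixed closed subgroup $H$, with identity component $H^0$, a fixed vector $v$ with stabilizer $H$, and a fixed $b\le(4d+2)\gamma$ such that:*

1. *every fixed $H$-invariant vector, in particular $v$, is a covariant of level $b$;*
2. *$H^0\subset H_X$ for every bounded covariant $X$ of level $b+2\gamma$;*
3. *every covariant of level $b+2\gamma$ in a fixed module is $H^0$-invariant up to a negligible term.*

*Proof.* The least dimension of $H_X$, over bounded covariants of level $a$, is nonincreasing in $a$. So it is the same at levels $a$ and $a+4\gamma$ for some $a\in\{0,4\gamma,\dots,4d\gamma\}$. Let $X_0$ attain it at level $a$, and put $H=H_{X_0}$ and $b=a+2\gamma$. For $X$ as in 2, the group $H_{X_0\oplus X}\subset H\cap H_X$ has the same dimension as $H$. This proves 2.

Choose $v$ by (B5), and form $\bar v$ by (A.3) with $X_0$. It tends to $v$. The nearest-point projection on the orbit $Gv$ is smooth and equivariant near this orbit. By (R2), the projection $xv$ of $\bar v$ is a covariant of level $b$, and we may take $x\to1$.

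Replace $f$ by $x^{-1}f$. This translates all covariants by $x^{-1}$ and does not change the groups $H_X$. Now $v$ is a covariant. If $e$ is fixed and $H$-invariant, then $ge$ is a smooth function of $gv$. This proves 1.

The projection on the $H^0$-invariant vectors of a fixed module is $H$-invariant, so it is a covariant. Hence the non-invariant part of a covariant is a covariant. If this part is not negligible, normalize it. Its limit is a unit vector orthogonal to the $H^0$-invariant vectors. By 2 it is also $H^0$-invariant, which is absurd. ∎

#### A.3.3 Infinitesimal symmetries

Let $w\in V$ be a covariant of level $b$ with $\|w\|\le1$. Let $E_j=\bigoplus_{i\le j}\mathfrak g^{\otimes i}$ act by differential operators, and define
$$A_j:E_j\to V,\quad A_jD=Dw,\qquad\Phi_j=A_j(A_j^*A_j+m^{-2j})^{-1/2}.$$
On the spectrum of $A_j^*A_j$, the function $(x+m^{-2j})^{-1/2}$ agrees with a polynomial of bounded degree. Its coefficients are moderate, by Newton's interpolation formula. So each $\Phi_j$ is a bounded covariant of level $b$. By the diagonal argument, the same is true of
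$$X=v\oplus w\oplus\bigoplus_{j\le j(m)}2^{-j}(\dim E_j)^{-1/2}\Phi_j$$
for some $j(m)\le\log m$ tending to infinity.

Write $N,\mathcal B,\kappa$ for $N_X,\mathcal B_X,\kappa_X$. The function $N$ is $Cm$-Lipschitz. Every element of $\mathcal B$ is within $\tilde O(m^{-\gamma})$ of $H$, and every point of $H^0$ is the limit of an element of $\mathcal B$.

Let $\mathcal D$ be the set of bounded vectors $y=Dw$, with $D$ moderate and of fixed order. These are exactly the vectors $\Phi_je$ with $j$ fixed and $e$ bounded. Since $\|g\Phi_jg^{-1}-\Phi_j\|\le CN(g)$,
$$\|gy-\Phi_jge\|\le CN(g),\qquad\|gy-y\|\le C(N(g)+|g|).\tag{A.4}$$
For fixed $\nu\ge0$, define
$$\mathfrak b_\nu=\{\xi\in\mathfrak g:\ \xi\preceq m^{-\nu}\ \text{ and }\ \xi y\preceq m^{-\nu}\text{ for all }y\in\mathcal D\}.$$
This set is closed under sums and bounded scalars, and it contains every $\xi=\tilde O(m^{-1-\nu})$. A non-negligible vector $\xi y$, once normalized, belongs to $\mathcal D$. Hence $[\mathfrak b_\nu,\mathfrak b_{\nu'}]\subset\mathfrak b_{\nu+\nu'}$.

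Lemma A.4(3), applied to $A_j^*A_j$, gives
$$\|(\mathrm{Ad}_hD)w\|\approx\|Dw\|\qquad(h\in H^0).\tag{A.5}$$
So $\mathfrak b_\nu$ is stable under $\mathrm{Ad}\,H^0$.

**Lemma A.5.** *Let $0<\nu\le\gamma$.*

1. *If $\xi\preceq m^{-\nu}$ and $\sup_{|\theta|\le1}N(e^{\theta\xi})\preceq m^{-\nu}$, then $\xi\in\mathfrak b_\nu$. Moreover $\|\xi w\|\le2N(e^\xi)$, up to a negligible term.*
2. *$\mathfrak b_\nu$ is stable under $\mathrm{Ad}\,\mathcal B$.*

*Proof.* Suppose that $\xi\preceq m^{-\nu}$ and that
$$\sup_{|\theta|\le1}\|(e^{\theta\xi}-1)y\|\preceq m^{-\nu}\quad\text{for all }y\in\mathcal D.\tag{A.6}$$
In the identity
$$\xi y=(e^\xi-1)y+\int_0^1(1-e^{\theta\xi})\,\xi y\,d\theta,$$
the integral is $o(\|\xi y\|)$ unless $\xi y$ is negligible. Therefore $\|\xi y\|\le2\|(e^\xi-1)y\|$ up to a negligible term, and $\xi\in\mathfrak b_\nu$.

In 1, condition (A.6) follows from (A.4). For 2, let $\xi\in\mathfrak b_\nu$ and $g\in\mathcal B$. By (A.4), $g^{-1}y$ is within $\tilde O(m^{-\gamma})$ of an element of $\mathcal D$. So $\mathrm{Ad}_g\xi$ satisfies (A.6). ∎

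The next lemma is the key step. It turns one approximate symmetry into a one-parameter family of them, by expanding a real number in a matrix base.

**Lemma A.6.** *There is a fixed $\epsilon>0$ with the following property. Let $g\in\mathcal B$ with $\|\mathrm{Ad}_g-1\|\le\epsilon$. Suppose that each eigenvalue of $\mathrm{Ad}_g$ either stays away from $1$ or is $1+\tilde O(m^{-\gamma})$. Let $\Pi$ be the spectral projection for the eigenvalues of the first kind. If $e^\xi\in\mathcal B$ and $\xi\preceq m^{-\nu}$, with $\gamma/4\le\nu\le3\gamma/4$, then*
$$\Pi\xi\in\mathfrak b_\nu\qquad\text{and}\qquad(\Pi\xi)w\preceq m^{-3\gamma/4}.$$

*Proof.* By (B6), with $k>15/\gamma$, there are a positive integer $k_0$ and a constant $C_1\ge1$ such that
$$N(e^{k_0(\zeta+\zeta')})\le C_1\big(N(e^\zeta)+N(e^{\zeta'})\big)+1/m\qquad\text{for }|\zeta|,|\zeta'|\le m^{-\gamma/5}.$$
Put $\mu=k_0^2(\mathrm{Ad}_g-1)$. Two applications give, for a bounded integer $a$ and $\zeta\preceq m^{-\gamma/4}$,
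$$N(e^{\mu\zeta+k_0a\xi})\le2C_1^2N(e^\zeta)+\tilde O(m^{-\gamma}).$$
Let $J=\lceil3\log m/\log(1/(k_0^2\epsilon))\rceil$. Choose $\epsilon$ so small that $\|\mu\|\le1/2$ and $(2C_1^2)^J\preceq m^{\gamma/4}$. Horner's scheme then gives, for uniformly bounded integers $a_j$,
$$N\Big(\exp\Big(k_0\sum_{j\le J}a_j\mu^j\xi\Big)\Big)\preceq m^{-3\gamma/4}.\tag{A.7}$$

Let $|\theta|\le1$. On the range of $\Pi$, the operator $\mu$ has a bounded inverse. By Cayley–Hamilton, $1=\sum_{i=1}^dr_i\mu^i$ on this range, with bounded real $r_i$. Fix $j_0>3/\gamma$ and start from the polynomial
$$\frac\theta{k_0}\Big(\sum_ir_i\mu^i\Big)^{j_0}.$$
For $j=j_0,\dots,J$ in turn, let $a_j$ be the integer part of the current coefficient of $\mu^j$. Carry its fractional part forward by means of $\mu^j=\sum_ir_i\mu^{j+i}$. Each coefficient receives at most $d$ bounded carries, so the $a_j$ are uniformly bounded.

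On the range of $\Pi$ we obtain $k_0\sum a_j\mu^j=\theta+O(\|\mu\|^J)=\theta+O(m^{-3})$. On its kernel, the same sum is $\tilde O(m^{-j_0\gamma})$. By (A.7) and the Lipschitz bound, $N(e^{\theta\Pi\xi})\preceq m^{-3\gamma/4}$. Lemma A.5(1) concludes. ∎

#### A.3.4 The semisimple part of $H$ fixes the pattern

Let $S=[H^0,H^0]$, with Lie algebra $\mathfrak s$.

**Lemma A.7.** *The vector $f$ is $S$-invariant up to a negligible term.*

*Proof.* Let $\Omega=-\sum u_i^2$ for an orthonormal basis $(u_i)$ of $\mathfrak s$. Its nonzero eigenvalues are bounded below, so it suffices to show that $\Omega f$ is negligible. The tensor $\sum u_i\otimes u_i$ is $H$-invariant, so $\Omega f$ is a covariant of level $b$. Suppose that it is not negligible, and apply Section A.3.3 to $w=\Omega f/\|\Omega f\|$.

Each fixed point of $S$ is a product of commutators in $H^0$. It is therefore the limit of an element of $\mathcal B$ lying within $\tilde O(m^{-\gamma})$ of $S$. Choose finitely many such elements whose neighbours in $S$ form a fine net, and apply (B7) with words of length $(\log m)^C$. This shows that every sequence in $S$ is within $\tilde O(m^{-\gamma})$ of an element of $\mathcal B$.

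Set
$$\mathfrak m=\{\zeta\in\mathfrak b_0:\ \zeta w\preceq m^{-\gamma/2}\}.$$
This set is closed under sums and brackets, and it contains every $\zeta=\tilde O(m^{-2})$. By (A.5) it is stable under $\mathrm{Ad}\,S$. It is therefore stable under $\mathrm{ad}\,u$ for fixed $u\in\mathfrak s$, which is a linear combination of operators from $\mathrm{Ad}\,S$.

Fix $t\in S$ with $\|\mathrm{Ad}_t-1\|<\epsilon$, and fix $u\in(\mathrm{Ad}_t-1)\mathfrak s$. Choose $g$ and $e^\xi$ in $\mathcal B$ within $\tilde O(m^{-\gamma})$ of $t$ and of $\exp(m^{-\gamma/4}u)$ respectively. By Lemma A.6,
$$u'=m^{\gamma/4}\Pi\xi\in\mathfrak m,\qquad u-u'=\tilde O(m^{-3\gamma/4}).$$
Such vectors $u$ span $\mathfrak s$. So $\mathfrak s\subset\mathfrak m+\tilde O(m^{-\nu})$ with $\nu=3\gamma/4$.

The identity
$$[u_1,u_2]=[u_1',u_2]+[u_1,u_2']-[u_1',u_2']+[u_1-u_1',u_2-u_2']$$
and the equality $\mathfrak s=[\mathfrak s,\mathfrak s]$ allow us to replace $\nu$ by $2\nu$. After finitely many steps, $\mathfrak s\subset\mathfrak m$. Then $\langle\Omega w,w\rangle=\sum\|u_iw\|^2\to0$. This is impossible, because $w$ is a unit vector in the range of $\Omega$. ∎

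#### A.3.5 The case of a maximal torus

From now on, Section A.3.3 is applied to $w=f$.

**Lemma A.8.** *Suppose that $H^0=T$ is a maximal torus, with Lie algebra $\mathfrak t$. Let $x=e^\xi h\in\mathcal B$, with $h\in H$, $\xi\perp\mathfrak t$ and $\xi\preceq m^{-\gamma}$. Then $\xi^jxf\preceq m^{-j\gamma/2}$ for every fixed $j$.*

*Proof.* Put $\mathfrak b=\mathfrak b_{\gamma/2}$, and let $Q$ be the space of bounded sequences in $\mathfrak g$ modulo $\mathfrak b$. Both $T$ and $\mathcal B$ act on $Q$. Hence so do the orthogonal projection $\mathsf p$ on $\mathfrak t$ and the operators $\mathrm{ad}\,u$ for fixed $u\in\mathfrak t$. An operator of norm $\tilde O(m^{-\gamma})$ which preserves $\mathfrak b$ is nilpotent on $Q$.

Call $g\in\mathcal B$ *generic* if its limit lies in $T$ and acts on the root spaces by distinct eigenvalues, all different from $1$. Let $\mathfrak t_g$ be the fixed space of $\mathrm{Ad}_g$, and let $\mathsf p_g=\mathsf p+\tilde O(m^{-\gamma})$ be the orthogonal projection on it. Then $\mathsf p_g$, and $\mathrm{ad}\,u$ for bounded $u\in\mathfrak t_g$, are polynomials in $\mathrm{Ad}_g$ with bounded coefficients. So they act on $Q$, and $\mathsf p_gQ$ is the space $Q^g$ of fixed points of $g$. Choose a generic $g$ with $\|\mathrm{Ad}_g-1\|\le\epsilon$.

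*Step 1: $\mathcal B$ preserves $Q^g$.* Let $y\in\mathcal B$. Since $H$ normalizes $T$, the element $g'=ygy^{-1}$ is generic. The commutator $z=g^{-1}g'^{-1}gg'\in\mathcal B$ equals $e^\zeta$ with $\zeta\preceq m^{-\gamma}$. Lemma A.6 gives $\zeta\in\mathfrak t_g+\mathfrak b$. Thus $\mathrm{ad}\,\zeta$ maps the bounded elements of $\mathfrak t_g+\mathfrak b$ into $\mathfrak b$, and $z$ fixes $Q^g$ pointwise.

For $u\in Q^g$ we get $gg'u=g'gzu=g'u$. So $g'$, and hence $\mathsf p_{g'}$, preserves $Q^g$. The vector $(1-\mathsf p_{g'})u$ is then fixed by the nilpotent operator $(1-\mathsf p_{g'})\mathsf p_g$, so it vanishes. Thus $Q^g\subset Q^{g'}=yQ^g$. Replacing $y$ by $y^{-1}$ gives equality.

*Step 2: $Q^g=\mathsf pQ$.* Let $\bar{\mathsf p}$ be the average (A.3) of $\mathsf p_g\in\operatorname{End}\mathfrak g$. By Carathéodory's theorem, it is a convex combination of boundedly many $\mathsf p_{ygy^{-1}}$ with $y\in\mathcal B$. So it acts on $Q$, is the identity on $Q^g$, and equals $\mathsf p+\tilde O(m^{-\gamma})$.

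By Lemma A.4(3), it commutes with $\mathsf p$ on $Q$. For $u\in Q^g$ and large fixed $j$,
$$(1-\mathsf p)u=\big((1-\mathsf p)\bar{\mathsf p}\big)^ju=0 .$$
Hence $Q^g\subset\mathsf pQ$. Conversely, if $u\in\mathsf pQ$, then $(1-\mathsf p_g)u$ belongs to $\mathsf pQ$. It is fixed by the nilpotent operator $(1-\mathsf p_g)\mathsf p$, so it vanishes.

*Step 3: $\xi\in\mathfrak b$.* Fix a regular $u\in\mathfrak t$. Since $h$ normalizes $\mathfrak t$, Steps 1 and 2 give $e^{\mathrm{ad}\,\xi}u\in\mathfrak t+\mathfrak b$. Suppose that $\xi\in\mathfrak b+\tilde O(m^{-\nu})$, as is true for $\nu=\gamma$. The terms of order at least two in the exponential then lie in $\mathfrak b+\tilde O(m^{-\nu-\gamma/2})$. So
$$[\xi,u]\in\mathfrak t+\mathfrak b+\tilde O(m^{-\nu-\gamma/2}).$$
The inverse of $\mathrm{ad}\,u$ on $\mathfrak t^\perp$, extended by zero, is a polynomial in $\mathrm{ad}\,u$. Applying it gives $\xi\in\mathfrak b+\tilde O(m^{-\nu-\gamma/2})$. After finitely many steps, $\xi\in\mathfrak b$.

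The same argument applied to $x^{-1}$ shows that $\xi'=\mathrm{Ad}_h^{-1}\xi\in\mathfrak b$. Finally, $\|\xi^jxf\|=\|\xi'^jf\|\preceq m^{-j\gamma/2}$. ∎

#### A.3.6 Reduction to Lemma A.2

*Alignment of $f'$.* The function $g\mapsto\int\chi(4m^{2\gamma}\|gX-yX\|^2)\,dy$ is a non-negligible constant. Taking its $\sharp$-value shows that $\|X^\sharp-yX\|\le m^{-\gamma}$ for some $y$. We replace $f'$ by $y^{-1}f'$. Then $\kappa^\sharp\approx1$.

*Passage from $G$ to $H$.* Fix a smooth compactly supported map $\sigma$, from the module of $v$ to $\mathfrak g$, such that $\sigma(e^\xi v)=\xi$ for small $\xi$ orthogonal to the Lie algebra of $H$. Put
$$U(x)=e^{-\sigma(xv)}xf,\qquad f''=e^{-\sigma(v^\sharp)}f'.$$
Then $f''$ lies in the orbit of $f'$. On the support of $\kappa$ we have $x=e^{\sigma(xv)}h(x)$ with $h(x)\in H$, and $U(x)=h(x)f$.

Split $V$ into dyadic blocks of frequencies in $(\ell/2,\ell]$, for $\ell=2,4,\dots$, and a first block of frequencies at most $\ell=1$. By (R1) and (R2), the component of $U$ in block $\ell$ has complexity $\ell m^b$, and $U^\sharp\approx f''$.

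Let $q$ be the dimension of the torus $H^0/S$. If $q\le r-1$, put $c_\ell=\ell$. If $q=r$, then $H^0$ is a maximal torus, and we put $c_\ell=1$. In this second case, Lemma A.8 shows that replacing $e^{-\sigma(xv)}$ by the first $j$ terms of its Taylor series changes $\kappa U$ by $\tilde O(m^{-j\gamma/2})$. By the diagonal argument, $\kappa U$ then has complexity $m^{b+2\gamma}$.

Say that a moderate function $F$ on $H$ has *weight* $L\preceq L_0m^\gamma$ if $\kappa^jF(h(\cdot))$ has complexity $Lm^{b+2\gamma}$ for some integer $1\le j\preceq L$. By the choice of $\gamma$, this complexity is at most $m^a$ with $a<1$. Let $F^\flat$ be the corresponding $\sharp$-value. Since $\kappa^\sharp\approx1$, it does not depend on $j$. Weights and $\flat$ obey (R1), after equalizing the powers of $\kappa$. In both cases above, the component of $h\mapsto hf$ in block $\ell$ has weight $c_\ell$. Its $\flat$-value is the corresponding component of $f''$.

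*Choice of a component.* There is a connected component $H^0h_1$ of $H$ such that
$$F\text{ of weight }L_0m^\gamma\text{ and negligible on }H^0h_1\quad\Longrightarrow\quad F^\flat\approx0\tag{A.8}$$
for scalar $F$. Otherwise, take a counterexample for each of the finitely many components. Their product is negligible on $H$, but its $\flat$-value is not negligible, which is impossible.

*The phases.* By Lemma A.7, $h_1f\approx\sum_jf_j$. Here $j=(\ell,k_j)$, and $f_j$ is the component of $h_1f$ in block $\ell$ on which $H^0$ acts by the character $k_j\in\mathbb Z^q$ of $H^0/S$. With $\ell_j=C\ell$ we have $|k_j|\le\ell_j$ and $\sum\ell_j^{2s}\|f_j\|^2\le C$. Keep the set $J$ of indices with $\|f_j\|\ge m^{-C_2}$. For large $C_2$, we have $\|h_1f-\sum_Jf_j\|\le L_0^{-\alpha}$.

For $j\in J$, define on $H$
$$y_j(h)=\frac{\langle hf,f_j\rangle}{\|f_j\|^2},\qquad\tilde y_j=\frac{2y_j}{1+|y_j|^2},$$
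using the Hermitian product. Then $|\tilde y_j|\le1$, and $\tilde y_j(th_1)=t^{k_j}$ for $t\in H^0$.

The function $|y_j|^2$ is constant on each component of $H$. Call its values $u_i$. At these values, $1/(1+u)$ agrees with the polynomial
$$\frac1{1+u}\Big(1-\prod_i\frac{u_i-u}{u_i+1}\Big).$$
Hence $\tilde y_j$ has weight $c_\ell$. We now apply (A.8) three times.

- The function $|\tilde y_j|^2-1$ vanishes on $H^0h_1$. So $\tilde y_j^\flat\approx\omega_j$ for some $\omega_j$ of modulus one.
- The function $\|hf-\sum_J\tilde y_j(h)f_j\|^2$ is constant on $H^0h_1$. So $\|f''-\sum_J\omega_jf_j\|\le2L_0^{-\alpha}$.
- For a relation $z$ of cost $\preceq L_0m^\gamma$, the product $\prod\tilde y_j^{z_j}$, with negative powers read as conjugates, equals $1$ on $H^0h_1$. So $\omega^z\approx1$, uniformly in $z$.

Apply Lemma A.2 with $L=CL_0$ and $p=\lceil m^\gamma\rceil$, in case (a) if $q=r$ and in case (b) otherwise. It gives $t\in H^0$ with $|t^{k_j}-\omega_j|\le C\ell_j^sL_0^{-\alpha}$ for all $j\in J$. Therefore $\|th_1f-f''\|\le CL_0^{-\alpha}$. This is (A.2), and Theorem 3.3(i) is proved. ∎

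### A.4 Proofs of Theorem 3.3(ii) and Theorem 3.2

#### A.4.1 Choice of two test functions

Fix a maximal torus $T$ and linearly independent dominant weights $\varpi_1,\dots,\varpi_r$ of $G$. Put $\varpi_{r+1}=0$ and $R=m^\alpha$. With the convention $0^0=1$, define
$$K_0=1,\quad k_0=\varpi_1,\qquad K_i=2\big\lceil R^{(1-\beta)\beta^{r-i}}\big\rceil,\quad k_i=K_i\varpi_i+\varpi_{i+1}\quad(1\le i\le r).$$
The $k_i$ are distinct dominant weights. Their relations are the multiples of the vector $z$ with $z_i=(-1)^{r-i}\prod_{j>i}K_j$. Since $|z_i|\asymp R^{1-\beta^{r-i}}$ and $s(1-\beta)\le1$,
$$|z|_1>m,\qquad|z_i|K_i^s\le CR\quad(0\le i\le r).\tag{A.9}$$

Let $\phi_i\in L^2(G)$ be a unit highest weight vector of weight $k_i$. For a small constant $a>0$, the functions
$$f_\pm=a\sum_{i<r}K_i^{-s}\phi_i\pm aK_r^{-s}\phi_r$$
belong to $H_s(G,1)$.

Expand $(tf_\pm)^{\otimes j}$ in the coefficients of the $\phi_i$ and their conjugates, and average over $t\in T$. A monomial survives only if the differences of its exponents form a relation. For $j\le m$ this relation is zero, by (A.9). The average thus depends only on the moduli of the coefficients. Averaging further over $G$ gives $\Delta_m(f_+,f_-)=0$.

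#### A.4.2 A lower bound for the distance between their orbits

Let $D_i(g)$ be the diagonal matrix coefficient of a unit highest weight vector of weight $\varpi_i$, and put $D_{r+1}=1$. By (B1),
$$\langle g\phi_0,\phi_0\rangle=D_1(g),\qquad\langle g\phi_i,\phi_i\rangle=D_i(g)^{K_i}D_{i+1}(g)\quad(1\le i\le r).$$
Choose an argument for each of $D_1(g),\dots,D_r(g)$, arbitrarily when it vanishes. We can then write $\pm\langle g\phi_i,\phi_i\rangle=\varrho_ie^{i\psi_i}$, with the minus sign for $i=r$ only, in such a way that
$$0\le\varrho_i\le1,\qquad|\psi_i|\le\pi,\qquad\sum z_i\psi_i\equiv\pi\pmod{2\pi}.$$
So $|\psi_i|\ge\pi/((r+1)|z_i|)$ for some $i$. Since $1-\varrho\cos\psi\ge\psi^2/\pi^2$, (A.9) gives
$$\|gf_+-f_-\|^2=2a^2\sum_iK_i^{-2s}(1-\varrho_i\cos\psi_i)\ge cR^{-2}.$$
This proves Theorem 3.3(ii).

#### A.4.3 Comparison of the two laws

Let $\mathsf h$ be the Haar measure, and let $\mathcal L_\pm$ be the likelihood ratio of one observation under $f_\pm$ with respect to pure noise. The Gaussian likelihood ratios with means $x,x'$ have inner product $\exp(\langle x,x'\rangle/\varepsilon^2)$. Hence
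$$\mathbb E_0(\mathcal L_+-\mathcal L_-)^2=\sum_{j\ge1}\frac{\|\mathsf M_j(f_+)-\mathsf M_j(f_-)\|^2}{\varepsilon^{2j}j!}\le4\sum_{j>m}\frac{\varepsilon^{-2j}}{j!}.$$
For $m=\lceil3\log n/\log\log n\rceil$, the right side is $n^{-3+o(1)}$. The total variation distance between the laws of the whole sample is then at most $n\cdot n^{-3/2+o(1)}\to0$. Le Cam's two-point bound gives $\mathcal R_n\ge c\,\rho(f_+,f_-)^2\ge c'm^{-2\alpha}$. ∎

## B Some background results

**(B1) Representations** [BtD85]. The frequency of a module is the largest frequency of its irreducible constituents. It is subadditive under tensor products. An element $\xi\in\mathfrak g$ acts on a module of frequency $K$ with norm at most $K|\xi|$. A tensor product of highest weight vectors is a highest weight vector for the sum of the weights.

For $K\ge1$ we have $\dim V_K\le CK^d$ and $\|u\|_\infty^2\le\dim V_K\,\|u\|_2^2$ on $V_K$. In particular, $\|u\|_\infty\le\dim V_K\int u$ when $u\ge0$.

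**(B2) Hermite tensors.** Let $\zeta$ be standard Gaussian in $\mathbb R^N$. Then $\mathrm{He}_j(y)=\mathbb E(y+\mathrm i\varepsilon\zeta)^{\otimes j}$. Consequently, for $\|x\|\le1$,
$$\mathbb E\,\mathrm{He}_j(x+\varepsilon\zeta)=x^{\otimes j},\qquad\mathbb E\|\mathrm{He}_j(x+\varepsilon\zeta)\|^2\le(C(N+j))^j .$$

**(B3) Macaulay's theorem for sumsets** [EM22]. Let $\Sigma$ be a nonempty finite subset of an abelian group, and let $i\ge2$. If $|\Sigma_i|=\binom xi$ with $x\ge i$ real, then
$$|\Sigma_{i+1}|\le\binom{x+1}{i+1}=\frac{x+1}{i+1}|\Sigma_i|.$$

**(B4) Jackson's theorem.** A $C^j$ map $\psi$ from a fixed cube to a Euclidean space is within $C_jD^{-j}\|\psi\|_{C^j}$ of a polynomial of degree at most $D$. The constant does not depend on the target space.

**(B5) Mostow–Palais** [Bre72]. Every closed subgroup of $G$ is the stabilizer of a vector in a finite-dimensional orthogonal representation.

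**(B6) Malcev** [Seg83, Chapter 6]. In the free nilpotent Lie group of class $k$ generated by $e^X$ and $e^Y$, some positive integer power $e^{k_0(X+Y)}$ is a word $W$ in these two elements. By the Campbell–Hausdorff formula, for small $\zeta,\zeta'\in\mathfrak g$,
$$W(e^\zeta,e^{\zeta'})=\exp\big(k_0(\zeta+\zeta')+O((|\zeta|+|\zeta'|)^{k+1})\big).$$

**(B7) Solovay–Kitaev** [DN06]. Let $S$ be a compact connected semisimple Lie group. There are $\epsilon_0$ and $C$ such that, for every symmetric $\epsilon_0$-dense subset and every $\delta<1/2$, its words of length at most $C\log^C(1/\delta)$ are $\delta$-dense.

The usual proof applies to any such $S$. An element within $\delta$ of the identity is, up to $O(\delta^{3/2})$, a product of $\dim S$ commutators of elements of size $O(\delta^{1/2})$. Moving these elements by $\delta$ moves the product by $O(\delta^{3/2})$. Words of bounded length therefore turn a $\delta$-net into a $C\delta^{3/2}$-net.
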